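\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\fS}{{\mathfrak S}}
\newcommand{\one}{{\mathbf 1}}

\title[Level spacing density for toral point scatterers]{The level spacing
density for point scatterers on arithmetic tori in dimension $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that the ``new'' eigenvalues of a point scatterer on any arithmetic
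three dimensional torus have a continuous level spacing density $P(s)$, and
we determine $P$ near the origin up to a power saving error. If the quadratic
form of the torus is anisotropic at exactly $k$ primes, then
$$
P(s)\asymp s^4\log^{k-1}(1/s)\qquad (s\to0).
$$
The ratio of the two sides converges if $k>1$, and is asymptotically periodic
in $\log s$ if $k=1$. The gaps may also shrink with the energy: among the
eigenvalues up to $x$, the proportion of gaps smaller than $\epsilon$ is
asymptotic to $\int_0^\epsilon P(s)\,ds$ whenever
$\epsilon\geq(\log x)^{-1+\eta}$, for any fixed $\eta>0$.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background}
Quantum systems are often classified by the gaps between their consecutive
energy levels. If the proportion of gaps smaller than $\epsilon$ tends to
$\int_0^\epsilon P(s)\,ds$ at high energy, then $P$ is called the level
spacing density. With the mean gap normalized to one, $P(s)=e^{-s}$ is
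expected for generic integrable systems \cite{BT}. For chaotic systems with
time reversal symmetry one expects the density of the Gaussian Orthogonal
Ensemble \cite{BGS}, which vanishes linearly at the origin. The order of
vanishing measures the strength of level repulsion. For a deterministic
system, even the existence of $P$ is rarely known.

\subsubsection{Point scatterers}
\v{S}eba \cite{Seba} proposed the Laplacian with a delta potential as a
tractable model lying between these two classes. For such models Bogomolny,
Gerland and Schmit \cite{BoGS} derived level repulsion from randomness
assumptions on the unperturbed spectrum, and Shigehara and Cheon \cite{SC}
observed it numerically in three dimensional boxes. On three dimensional
tori, Rudnick and Uebersch\"ar \cite{RU} proved that the perturbation moves
the eigenvalues by half a mean spacing on average.

\subsubsection{The cubic torus}
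For $\R^3/2\pi\Z^3$, Kurlberg \cite{K} proved that the proportion of gaps
smaller than $\epsilon$ is $O_\gamma(\epsilon^{4-\gamma})$ for every
$\gamma>0$, and traced small gaps to eigenvalues divisible by high powers of
$4$. Recently Lutsko \cite{L} showed that, for fixed coupling, the gap
distribution converges weakly, and that the limit gives $[0,\epsilon]$ the
mass $\epsilon^5\Psi(\log_2\epsilon^{-2})+o(\epsilon^5)$, with $\Psi$
continuous, positive and periodic. In both theorems the energy tends to
infinity before $\epsilon$ tends to zero, and neither provides a density or a
rate of convergence.

\subsection{Results}
We prove that the density exists, find its support and its expansion at the
origin, and count gaps that shrink with the energy. All of this is done for
every arithmetic torus, and the order of magnitude $\epsilon^5$ turns out not
to be universal.

\subsubsection{The model}
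A flat three dimensional torus is \emph{arithmetic} if, after rescaling, its
Laplace eigenvalues are the values on $\Z^3$ of a positive definite ternary
quadratic form $Q$ with integer coefficients. The multiplicity of $n$ is
$$
r(n):=|\{v\in\Z^3:Q(v)=n\}|.
$$
Its average size is $c_Q\sqrt n$, where
$c_Q:=\frac32\operatorname{vol}\{v\in\R^3:Q(v)\leq1\}$. A point scatterer
lowers each multiplicity by one and creates a sequence of \emph{new}
eigenvalues. These are the solutions of
\begin{equation}\label{eq:spec}
G(\lambda)=\varphi(\lambda),\qquad
G(\lambda):=\sum_{n\geq0}r(n)\left(\frac1{n-\lambda}-\frac n{n^2+1}\right),
\end{equation}
where $\varphi$ is a real constant determined by the self adjoint extension;
see \cite{RU,K}. We also let the coupling vary with the energy, and assume
only that $\varphi$ is continuous, with
$$
\varphi(\lambda)=\kappa\,c_Q\sqrt\lambda+O(\lambda^{1/2-\delta_0})
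\qquad(\lambda\to\infty)
$$
for some $\kappa\in\R$ and $\delta_0>0$. A fixed extension has $\kappa=0$.

As in \cite{K}, for $m>0$ with $r(m)>0$ we let $\lambda_m$ be the largest
solution of \eqref{eq:spec} below $m$, let $m_+$ be the least $n>m$ with
$r(n)>0$, and put $s_m:=\lambda_{m_+}-\lambda_m$. We do not rescale the gaps
to have mean one. Set
$$
\cN(x,\epsilon):=
\frac{|\{0<m\leq x:r(m)>0,\ s_m<\epsilon\}|}{|\{0<m\leq x:r(m)>0\}|}.
$$

Let $\cA$ be the set of primes $p$ such that $Q$ is anisotropic over $\Q_p$,
and let $k:=|\cA|$. By Hilbert reciprocity $k$ is odd. Every odd value occurs
for a rectangular torus: if $N$ is a product of an even number of distinct
primes $p\equiv3\bmod4$, then for $v_1^2+v_2^2+Nv_3^2$ the set $\cA$ consists
of the primes dividing $2N$. Thus the cubic torus has $\cA=\{2\}$, while
$N=21$ gives $k=3$.

\subsubsection{Statement of the main results}
Throughout, $\eta>0$ is arbitrarily small, and implied constants may depend
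on $Q$, $\varphi$ and $\eta$.

\begin{thm}\label{thm:count}
There is a continuous probability density $P$, depending only on $Q$ and
$\kappa$, such that
$$
\cN(x,\epsilon)=\int_0^\epsilon P(s)\,ds+
O\left(\frac{\epsilon^4}{(\log x)^{1-\eta}}+\frac1{(\log x)^{5-\eta}}\right)
$$
uniformly for $\epsilon>0$ and large $x$. There is an integer $s_Q$ such that
$P(s)>0$ if and only if $0<s<s_Q$. For the cubic torus, $s_Q=4$.
\end{thm}

\begin{thm}\label{thm:small}
There are a polynomial $\Pi$ of degree $k-1$ with positive leading
coefficient, and smooth functions $\Psi_p$ of period one and mean zero, such
that as $s\to0$,
$$
P(s)=s^4\Big(\Pi\big(\log(1/s)\big)+\sum_{p\in\cA}\Psi_p(\log_ps^{-2})\Big)
+O(s^{4+2/k-\eta}).
$$
If $k=1$, then $\Pi+\Psi_p$ is everywhere positive.
\end{thm}

For the cubic torus the error is $O(s^{6-\eta})$, and integration gives
Lutsko's asymptotic with $O(\epsilon^{7-\eta})$ in place of $o(\epsilon^5)$.
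The two theorems have the following immediate consequence.

\begin{cor}
If $x\to\infty$ and $\epsilon\to0$ with $\epsilon\geq(\log x)^{-1+\eta}$, then
$$
\cN(x,\epsilon)\sim\int_0^\epsilon P(s)\,ds\asymp
\epsilon^5\log^{k-1}(1/\epsilon).
$$
If $k>1$, then $\cN(x,\epsilon)\sim c\,\epsilon^5\log^{k-1}(1/\epsilon)$ for
some $c=c(Q,\kappa)>0$.
\end{cor}

When $k=1$, a pure power law is false in general.

\begin{prop}\label{prop:osc}
Fix $\kappa$. For infinitely many primes $p$, the form $v_1^2+v_2^2+pv_3^2$
has $k=1$ and $P(s)/s^4$ has no limit as $s\to0$.
\end{prop}

\subsection{Discussion}
Near $\lambda=m$ the normalized spectral equation reads
$-A/z+C+Bz\approx\kappa$, where $z=\lambda-m$ and $B$ is typically of size
one. A gap smaller than $\epsilon$ therefore needs $A\ll\epsilon^2$ and
$C-\kappa\ll\epsilon$. This is the mechanism found in \cite{L}. For general
$Q$, the residue $A$ is of size $\prod_{p\in\cA}|m|_p^{1/2}$, so that the
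first condition has probability about $\epsilon^4\log^{k-1}(1/\epsilon)$.

The random model on $\widehat\Z$ used below, and the use of Hilbert's
inequality to pass from $r(n)$ to $G$, also appear in \cite{L} for the cubic
torus. It is shown there, by Fourier estimates, that a weighted density of
$C$ is continuous, and positive at zero. In Section~\ref{sec:forms} we prove
smoothness and positivity for joint densities of general linear forms in the
multiplicities, which allows us to obtain $P$ from a Kac--Rice formula. The
rate in Theorem~\ref{thm:count} comes from comparing characteristic functions
through high moments, an idea we take from Lamzouri, Lester and
Radziwi\l\l{} \cite{LLR}.

We leave two questions open. First, we do not prove that $\Psi_2$ is
nonconstant for the cubic torus itself. Second, it is natural to expect the
corollary to hold down to $\epsilon=x^{-1/5+\eta}$, and we reach no negative
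power of $x$. A similar barrier is met when counting imaginary quadratic
fields with a given class number (cf.\ \cite{Sound}).

\section{Number theoretic background}

\subsection{Local densities}\label{sec:local}
Let $D$ be the determinant of the Hessian of $Q$, and let $\cB\supset\cA$ be
the set of primes dividing $2D$. All other primes are called \emph{good}.
With $e(t):=e^{2\pi it}$ and $(a,q)=1$, put
$$
S(a/q):=q^{-3}\sum_{v\bmod q}e(aQ(v)/q),\qquad
A_q(t):=\sum_{\substack{a\bmod q\\(a,q)=1}}S(a/q)e(-at/q).
$$
We use the following standard facts on quadratic Gauss sums. The function
$A_q$ is real and multiplicative in $q$. We have $S(a/q)\ll q^{-3/2}$, also
if an integral linear form is added to $aQ$, and $|S(a/q)|=q^{-3/2}$ if
$(q,2D)=1$. For good $p$ we have $A_p(t)=\pm p^{-1}\big(\frac tp\big)$, with
a sign depending only on $p$.

Since $A_q\ll q^{-1/2}$, the series $\sigma_p:=\sum_{j\geq0}A_{p^j}$
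converges uniformly on $\Z_p$, and
\begin{equation}\label{eq:holder}
|\sigma_p(t)-\sigma_p(t')|\ll|t-t'|_p^{1/2}.
\end{equation}
Its partial sums are $p^{-2j}|\{v\bmod p^j:Q(v)\equiv t\}|$, so $\sigma_p$ is
the probability density of $Q(v)$ for Haar random $v\in\Z_p^3$.

\begin{lem}\label{lem:local}
There is an integer $n_0\geq1$ for which the following hold.
\begin{enumerate}
\item[(a)] If $p$ is good, then $|\sigma_p-1|\leq1/p$, and
$\sigma_p(t)=1+A_p(t)$ for $p\nmid t$.
\item[(b)] If $p\in\cB$ and $t\neq0$, then $\sigma_p(t)$ depends only on $t$
modulo $p^{v_p(t)+n_0}$, and it is positive if $t\in Q(\Z_p^3)$.
\item[(c)] If $p\in\cB\setminus\cA$, the nonzero values of $\sigma_p$ are
$\asymp1$. If $p\in\cA$, they are $\asymp|t|_p^{1/2}$, and
$\sigma_p(p^2t)=\sigma_p(t)/p$ when $v_p(t)\geq n_0$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\sigma_p^*$ be the part of the density that comes from primitive $v$.
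Extending both functions by zero outside $\Z_p$, we have
$$
\sigma_p(t)=\sigma_p^*(t)+p^{-1}\sigma_p(t/p^2)
=\sum_{l\geq0}p^{-l}\sigma_p^*(t/p^{2l}).
$$
By Hensel's lemma, $\sigma_p^*$ is locally constant, and positive exactly at
the values of $Q$ on primitive vectors. For good $p$ it equals
$1+A_p(t)-p^{-2}\one_{p\mid t}$ on $\Z_p$, which gives (a). Choose $n_0$ so
that $p^{n_0}$ is a period of $\sigma^*_p$ for all $p\in\cB$. Then (b)
follows, and so does (c), since $\sigma_p^*(0)=0$ precisely when $p\in\cA$.
\end{proof}

\subsection{The singular series as a random variable}\label{sec:random}
Let $\omega=(\omega_p)$ be Haar distributed on $\widehat\Z=\prod_p\Z_p$, and
write $\omega_\cB:=(\omega_p)_{p\in\cB}$. Put
$$
\beta(\omega):=\prod_{p\in\cB}\sigma_p(\omega_p),\qquad
U(\omega):=\prod_{p\notin\cB}\sigma_p(\omega_p)=\sum_{(q,2D)=1}A_q(\omega).
$$
The product converges almost surely, and the orthogonal series converges in
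$L^2$, because $\|A_q\|_2\ll1/q$. For $h\in\Z$ let
$$
\beta_h:=\beta(\omega+h),\qquad U_h:=U(\omega+h),\qquad X_h:=\beta_hU_h.
$$
The sequence $X_h$ will model $r(m+h)/(c_Q\sqrt m)$. As $\beta$ is continuous
with mean one, there are $q_0\in\Z^+$ and $c_0>0$ such that, for every $\omega$,
\begin{equation}\label{eq:q0}
\text{any $q_0$ consecutive integers include an $h$ with $\beta_h\geq c_0$.}
\end{equation}

\begin{lem}\label{lem:ld}
Let $U_\cP:=\prod_{p\in\cP}\sigma_p(\omega_p)$, where $\cP$ is any set of
good primes. There is an absolute constant $c_1$ such that, for $z\geq3$,
$$
\PP(|\log U_\cP|>\log\log z+c_1)\leq2e^{-z}.
$$
In particular every positive or negative moment of $U_\cP$ is bounded
independently of $\cP$.
\end{lem}
\begin{proof}
The primes $p\leq z$ contribute at most $\log\log z+O(1)$. The variables
$\log\sigma_p(\omega_p)$ with $p>z$ are independent, of size $O(1/p)$ and of
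mean $O(1/p^2)$. Since $\sum_{p>z}p^{-2}\ll1/z$, Hoeffding's inequality gives
the result.
\end{proof}

\begin{lem}\label{lem:tail}
Let $\cT\supset\cB$ be a finite set of primes and let $0<\delta\leq1/4$. For
any fixed $(\omega_p)_{p\in\cT}$ and $H'>H\geq1$, the $L^2$ norm in the
remaining coordinates satisfies, with an absolute constant,
$$
\Big\|\sum_{H<|h|\leq H'}\frac{X_h}h\Big\|_2\ll
\delta^{-1}H^{-\delta}\prod_{p\in\cT}\sum_{j\geq0}\|A_{p^j}\|_\infty p^{j\delta}.
$$
The factor at a good prime $p$ is $1+O(p^{2\delta-1})$.
\end{lem}
\begin{proof}
If $g$ has period $n$ and $|g|\leq1$, then $g(h)-g(-h)$ has mean zero, and
partial summation gives
$$
\sum_{H<|h|\leq H'}g(h)/h\ll\log(1+n/H)\leq\delta^{-1}(n/H)^\delta.
$$
Write $X_h=\sum_qA_q(\omega+h)\sum_{a/q'}S(a/q')e(-a(\omega+h)/q')$, where $q$
is composed of primes in $\cT$ and $q'$ of primes outside $\cT$. Apply the
above to $A_q(\omega+h)e(-ah/q')$. By Parseval's identity, each $q$
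contributes a norm
$$
\ll\|A_q\|_\infty\,\delta^{-1}\Big(\sum_{q'}q'^{-2}(qq'/H)^{2\delta}\Big)^{1/2}
\ll\|A_q\|_\infty\,\delta^{-1}(q/H)^\delta .
$$
Now sum over $q$. The last assertion holds since $\|A_p\|_\infty=1/p$ and
$\|A_{p^j}\|_\infty\leq p^{-j/2}$ for good $p$.
\end{proof}

Taking $\cT=\cB$ and $\delta=1/4$, we may define, for every fixed $\omega_\cB$,
$$
C_0:=\lim_{j\to\infty}\sum_{0<|h|\leq2^j}X_h/h ,
$$
almost surely and in $L^2$. A dyadic block of this sum is bounded in every
$L^n$ by Lemma~\ref{lem:ld}. Interpolation then gives $\delta_n>0$, with
$\delta_2=1/4$, such that
\begin{equation}\label{eq:tail}
\Big\|C_0-\sum_{0<|h|\leq H}X_h/h\Big\|_n\ll_nH^{-\delta_n}
\end{equation}
uniformly in $\omega_\cB$.

\subsection{Mean square approximation of $r(n)$}
For $Y\geq2$, let $\beta^Y$ be the sum of $A_q$ over the $q\leq Y$ composed of
primes in $\cB$, and let $U^Y$ be the sum over the $q\leq Y$ coprime to $2D$.
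Then $\fS_Y:=\beta^YU^Y$ is the sum of $A_q$ over a set $\mathcal Q$ which
contains all $q\leq Y$ and no $q>Y^2$. The bounds for $A_q$ give
\begin{equation}\label{eq:sup}
\begin{gathered}
\|\beta-\beta^Y\|_\infty\ll Y^{-1/4},\qquad
\|U^Y\|_\infty+\|\fS_Y\|_\infty\ll\log^2Y,\\
\|U-U^Y\|_2+\|X_0-\fS_Y\|_2\ll Y^{-1/2}.
\end{gathered}
\end{equation}
The next lemma is a routine application of the circle method.

\begin{lem}\label{lem:circle}
Let $E(n):=r(n)-c_Q\sqrt n\,\fS_Y(n)$. For $X\geq1$,
$$
\sum_{0\leq n\leq X}E(n)^2\ll X^2/Y+Y^8X^{3/2}.
$$
\end{lem}
\begin{proof}
If $X<Y^4$ this follows from $r(n)\ll n+1$. Otherwise take the Farey
dissection of order $\lfloor\sqrt X\rfloor$. The arc about $a/q$ contains the
points within $1/(2q\sqrt X)$ of $a/q$, and only points within $1/(q\sqrt X)$.
For $\alpha=a/q+\theta$ on this arc put $z:=1/X-2\pi i\theta$ and
$y:=q^{-2}\operatorname{Re}(1/z)$. Then $y\gg1$ and
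$(q|z|)^{-3/2}=(Xy)^{3/4}$. Poisson summation modulo $q$ gives, for some $c>0$,
$$
\sum_nr(n)e^{-n/X}e(n\alpha)=c_Q\Gamma(\tfrac32)S(a/q)z^{-3/2}
+O\big((Xy)^{3/4}e^{-cy}\big),
$$
and the error is $O(X^{3/4})$. We also have
$\sum_n\sqrt ne^{-n\zeta}=\Gamma(\frac32)\zeta^{-3/2}+O(1)$ for
$\operatorname{Re}\zeta>0$ and $|\operatorname{Im}\zeta|\leq\pi$. Hence, in
$\sum_nc_Q\sqrt n\,\fS_Y(n)e^{-n/X}e(n\alpha)$, the fraction $a/q$ produces
the same main term if $q\in\mathcal Q$. Each of the at most $Y^4$ other
fractions $a'/q'$ contributes $O(q'^{-3/2}(q'\sqrt X)^{3/2})=O(X^{3/4})$. So
$$
\sum_nE(n)e^{-n/X}e(n\alpha)\ll Y^4X^{3/4}+\one_{q>Y}(q|z|)^{-3/2}.
$$
Since $\int_\R|z|^{-3}d\theta\ll X^2$, Parseval's identity finishes the proof.
\end{proof}

\section{Linear forms in the singular series}\label{sec:forms}

In this section $\omega_\cB$ is fixed, $\E$ denotes the average over the
coordinates at good primes, and all estimates are uniform in $\omega_\cB$.
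A \emph{form} of size at most $M$ is a random variable
$$
L=b+aC_0+\sum_{h\in\Z}d_hU_h,\qquad |a|,\ |b|,\ (1+h^2)|d_h|\leq M,
$$
with real $a,b,d_h$. Its \emph{coefficient} at $h$ is
$c_h:=d_h+\one_{h\neq0}\,a\beta_h/h$. A $d$-tuple of forms has coefficients
$c_h\in\R^d$. We call it \emph{nondegenerate}, with constant $M$, if
$\max_{|h|\leq M}|t\cdot c_h|\geq|t|/M$ for all $t\in\R^d$.

\subsection{Smoothness}
The key estimate is for truncated sums.

\begin{lem}\label{lem:osc}
Let $M,N\in\Z^+$, let $t$ be large, and put $H:=\exp(\log^3t)$. Let
$V_h:=U_\cP(\omega+h)$, where $\cP$ contains all good primes
$p\equiv3\bmod4$. Consider sums $b+\sum_{|h|\leq H}c_hV_h$ with real
coefficients such that $|b|\leq M$ and $|c_h|\leq M/(1+|h|)$. Let $W$ be a
product of at most $M$ such sums, and let $L$ be one with $|c_{h_0}|\geq1/M$
for some $|h_0|\leq M$. Then
$$
\E[We^{itL}]\ll_{M,N}t^{-N}.
$$
\end{lem}
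\begin{proof}
Put $\lambda:=\log t$ and $Z:=t\lambda^5$. Choose a set $\cJ$ of
$\lceil\lambda^{14}\rceil$ good primes $p\equiv3\bmod4$ in $[Z,2Z]$, and write
$$
V_h=V_h'\prod_{p\in\cJ}(1+\xi_p(h)),\qquad
\xi_p(h):=\sigma_p(\omega_p+h)-1 .
$$
By Lemma~\ref{lem:ld}, we have $\lambda^{-1}\ll V_h'\ll\lambda$ for all
$|h|\leq H$, outside an event of probability $O(He^{-t})$. That event is
negligible by Cauchy--Schwarz. Fix the coordinates outside $\cJ$ so that
these bounds hold. Then $\sum|c_h|V'_h\ll\lambda^4$, and
$$
L=\text{const}+\sum_{p\in\cJ}L_p+L',\qquad L_p:=\sum_hc_hV_h'\xi_p(h),
$$
where $L'$ collects the terms of degree at least two in the $\xi_p(h)$.

The $L_p$ are independent with mean zero, and $tL_p\ll1/\lambda$. Let
$\gamma_n$ be the sum of $c_hV'_h$ over $h\equiv n\bmod p$, and let
$\bar\gamma$ be the mean of these $p$ numbers. Then
$|\gamma_{h_0}|\gg1/\lambda$, whereas $\gamma_{(p-1)/2}\ll\lambda^4/Z$.
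Keeping only the frequencies $a/p$ in Parseval's identity, we find
$$
\E L_p^2\geq p^{-3}\sum_{a=1}^{p-1}\Big|\sum_{n\bmod p}\gamma_ne(-an/p)\Big|^2
=p^{-2}\sum_{n\bmod p}(\gamma_n-\bar\gamma)^2\gg(Z\lambda)^{-2}.
$$
Therefore $|\E e^{itL_p}|\leq1-c\lambda^{-12}$ for some $c=c(M)>0$.

Next expand $We^{itL'}$ as a power series in the $\xi_p(h)$. Replace each
$\xi_p(h)$ by $t^{1/3}/p$ and each coefficient by its absolute value. This
turns $tL'$ into a number $\ll t\lambda^4(t^{1/3}|\cJ|/Z)^2\ll1$, and $W$
into a number $\ll\lambda^{4M}$. As $|\xi_p(h)|\leq1/p$, the sup norms of the
terms of degree $n$ thus sum to $O(\lambda^{4M}t^{-n/3})$, uniformly in $n$.
So the terms of degree greater than $3N$ may be discarded. Each remaining
term involves at most $3N$ primes. Multiplying it by $\prod_pe^{itL_p}$ and
averaging over the other primes of $\cJ$ gains a factor
$(1-c\lambda^{-12})^{|\cJ|-3N}\ll e^{-c\lambda^2}$, which suffices.
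\end{proof}

\begin{prop}\label{prop:smooth}
Let $L$ be a $d$-tuple of forms, nondegenerate with constant $M$, and let $W$
be a product of at most $M$ forms, all forms having size at most $M$. Then the
measure $I\mapsto\E[W\one_{L\in I}]$ on $\R^d$ has a Schwartz density, which
we denote by $\E[W\delta(L-y)]$. Each Schwartz seminorm is bounded in terms of
$d$ and $M$. If the forms depend smoothly on parameters, with derivatives of
each order of bounded size, then the density is smooth in the parameters and
its derivatives obey bounds of the same kind.
\end{prop}
\begin{proof}
The Fourier transform of the measure is $\E[We^{it\cdot L}]$. Its
derivatives, in $t$ or in the parameters, are sums of expressions of the same
type multiplied by polynomials in $t$. It is thus enough to bound it by
$O_N(|t|^{-N})$ for large $|t|$. By \eqref{eq:tail} and H\"older's
inequality, truncating all forms at $H=\exp(\log^3|t|)$ introduces an error
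$O(|t|H^{-\delta})$ with $\delta>0$. Now apply Lemma~\ref{lem:osc} to
$(t/|t|)\cdot L$.
\end{proof}

The notation obeys the usual rules. Affine changes of variables produce
Jacobians, and $\E[WL_1\delta(L-y)]=y_1\E[W\delta(L-y)]$.

\subsection{Positivity}
As in the classical theory of Euler products, we steer the singular series by
prescribing quadratic characters on blocks of primes.

\begin{prop}\label{prop:pos}
Let $L$ be a $d$-tuple of forms. Suppose that $(U_{h_1},\dots,U_{h_n},L)$ is
nondegenerate, and that every vector in $\R^d$ is a linear combination of
$c_{h_1},\dots,c_{h_n}$ with positive coefficients. Then the density of $L$
is everywhere positive.
\end{prop}
\begin{proof}
Fix $y\in\R^d$. The continuous density of $(U_{h_1},\dots,U_{h_n},L)$ is
positive at some point $(u_1,\dots,u_n,y_0)$ with all $u_i>0$. Choose
$\mu_i>1$ with $y=y_0+\sum_i(\mu_i-1)u_ic_{h_i}$. Then the density of
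$$
L^*:=L+\sum_i(\mu_i-1)c_{h_i}U_{h_i}
$$
is positive at $y$. We shall imitate $L^*$ by conditioning $L$.

For large $Z$, choose disjoint sets $\cT_1,\dots,\cT_n$ of primes
$p\equiv1\bmod4$ in $[Z,Z^{O(1)}]$ such that
$\prod_{p\in\cT_i}(1+1/p)=\mu_i+O(1/Z)$. Let $\cT$ be their union, and write
$U_h=\Theta_hV_h$, where
$\Theta_h:=\prod_{p\in\cT}\sigma_p(\omega_p+h)\asymp1$. Let $\cE$ be the
event that $A_p(\omega_p+h_i)=1/p$ for all $i$ and all $p\in\cT_i$.
Conditioning on $\cE$ keeps the $\omega_p$ independent and does not affect
the $V_h$.

For $p\nmid h$ we have $\sum_{t\bmod p}\big(\frac{t(t+h)}p\big)=-1$. Hence the
conditional mean of $\sigma_p(\omega_p+h)$ is $1+O(p^{-2})$ if $p\in\cT_i$ and
$p\nmid h-h_i$. Let $|h|\leq H_0:=\exp(\log^3Z)$. If $h\ne h_i$, then $h-h_i$
has $O(\log^3Z)$ prime factors. Computing means and variances, we obtain
$$
\E\big(|\Theta_h-\mu(h)|^2\mid\cE\big)\ll1/Z,\qquad \E|\Theta_h-1|^2\ll1/Z,
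$$
where $\mu(h_i):=\mu_i$, and $\mu(h):=1$ for other $h$. Moreover, by
Lemma~\ref{lem:tail} with $\delta=1/\log Z$, for any fixed
$(\omega_p)_{p\in\cT}$ the terms of $L$ with $|h|>H$ have $L^2$ norm
\begin{equation}\label{eq:rankin}
\ll H^{-1/\log Z}\log Z .
\end{equation}
Comparing both $L$ given $\cE$, and $L^*$, with
$b+\sum_{|h|\leq H_0}c_h\mu(h)V_h$, we get
\begin{equation}\label{eq:lowfreq}
\E(e^{it\cdot L}\mid\cE)-\E e^{it\cdot L^*}\ll|t|Z^{-1/2}\log^3Z .
\end{equation}

Let $\gamma:=1/(4d+4)$. If $|t|\geq Z^\gamma$ and $H=\exp(\log^3|t|)$, then
\eqref{eq:rankin} is smaller than any power of $1/|t|$. So
Lemma~\ref{lem:osc}, applied with the coefficients $c_h\Theta_h$, gives
$\E(e^{it\cdot L}\mid\cE)\ll|t|^{-d-1}$ in this range, uniformly in $Z$.
Together with \eqref{eq:lowfreq}, this shows that the difference of the two
characteristic functions tends to zero in $L^1(\R^d)$ as $Z\to\infty$. For
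large $Z$, the conditional density of $L$ is therefore continuous, and
positive at $y$. The density of $L$ is at least $\PP(\cE)>0$ times the
conditional one.
\end{proof}

\section{Proof of Theorem~\ref{thm:small}}\label{sec:small}

We keep the meaning of $\E$ from Section~\ref{sec:forms}. The model for the
function $G(m+z)/(c_Q\sqrt m)$ is the random meromorphic function
$$
F(z)=\sum_h\frac{X_h}{h-z}:=C_0-\frac{X_0}z+\sum_{h\neq0}\frac{zX_h}{h(h-z)}.
$$
Almost surely its poles are the $h$ with $\beta_h>0$, and it increases from
$-\infty$ to $\infty$ between consecutive poles. Suppose that $\beta_0>0$, an
event whose probability we call $\rho$. Let $h_-<0<h_+$ be the poles adjacent
to $0$. They depend only on $\omega_\cB$, and $|h_\pm|\leq q_0$ by
\eqref{eq:q0}. Let $z_-\in(h_-,0)$ and $z_+\in(0,h_+)$ be the solutions of
$F(z)=\kappa$. We shall define $P$ as the density of $z_+-z_-$, and identify
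it with the level spacing density in Section~\ref{sec:count}.

\subsection{The density}
Let $s_Q$ be the largest value that $h_+-h_-$ takes with positive
probability. For the cubic torus, $\beta$ vanishes exactly at $0$ and on the
sets $4^a(7+8\Z_2)$. No two of these points differ by $2$, and no three
consecutive integer translates lie among them, so $s_Q\leq4$. The class
$\omega_2\equiv110\bmod128$ shows that $s_Q=4$.

\begin{prop}\label{prop:density}
Conditioned on $\beta_0>0$, the variable $z_+-z_-$ has a continuous density
$P$, which is positive exactly on $(0,s_Q)$.
\end{prop}
\begin{proof}
Fix $\omega_\cB$ with $\beta_0>0$, and let $h_-<u<0<v<h_+$. For an interval
$I\ni0$ contained in $[h_-,h_+]$, put
$$
B_I:=\sum_{h\notin I}\frac{X_h}{(h-u)(h-v)},\qquad
C_I:=\sum_{h\notin I}\frac{hX_h}{(h-u)(h-v)} .
$$
The terms of $F$ with $h\notin I$ sum to $C_I-vB_I$ at $u$, and to $C_I-uB_I$
at $v$. By \eqref{eq:q0} there are two indices $h\in(q_0,3q_0]$ with
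$\beta_h\geq c_0$. So $(B_I,C_I)$ and $(F(u),F(v))$ are nondegenerate, and
they remain so if we adjoin $U_{h_-},U_0,U_{h_+}$.

Let $\chi_n$ be a compactly supported approximate identity, and let $\phi$ be
continuous with compact support in the rectangle $(h_-,0)\times(0,h_+)$. By a
change of variables,
$$
\iint\phi(u,v)F'(u)F'(v)\chi_n(F(u)-\kappa)\chi_n(F(v)-\kappa)\,du\,dv
\longrightarrow\phi(z_-,z_+)
$$
boundedly. Take expectations and use Proposition~\ref{prop:smooth}. We find
that $(z_-,z_+)$ has the density
$$
f(u,v)=\E\big[F'(u)F'(v)\,\delta(F(u)-\kappa)\,\delta(F(v)-\kappa)\big],
$$
which is continuous on the open rectangle. Extend it by zero.

To bound $f$, let $\varpi$ be a real polynomial with $\varpi(u)\varpi(v)<0$,
and put $\Phi:=\varpi\cdot(F-\kappa)$. We use square brackets for divided
differences. Where $F(u)=F(v)=\kappa$ we have
\begin{align*}
\varpi(u)F'(u)&=\Phi'(u)=-(v-u)\Phi[u,u,v],\\
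\varpi(v)F'(v)&=\Phi'(v)=(v-u)\Phi[u,v,v].
\end{align*}
A linear change of variables now gives
\begin{equation}\label{eq:KR}
f(u,v)=(v-u)\,\E\big[\Phi[u,u,v]\,\Phi[u,v,v]\,
\delta(\Phi(u))\,\delta(\Phi[u,v])\big].
\end{equation}
Take $\varpi(z)=(z-h_-)z(z-h_+)$ and $I=[h_-,h_+]$. The two weights in
\eqref{eq:KR} are then forms of bounded size on the whole rectangle. The pair
$(\Phi(u),\Phi[u,v])$ is an affine function of the uniformly nondegenerate
tuple $(U_{h_-},U_0,U_{h_+},B_I,C_I)$. In its matrix, the column belonging to
$U_h$ is $\beta_h(\varpi_h(u),\varpi_h[u,v])$, where
$\varpi_h(z):=\varpi(z)/(h-z)$. The polynomials $1$ and $z-u$ are combinations
of the three $\varpi_h$ with bounded coefficients, so some $2\times2$ minor is
$\gg\beta_{h_-}\beta_0\beta_{h_+}$ in absolute value. Integrating the Schwartz
density of the five variables over the other three, we obtain
$$
f(u,v)\ll\frac1{\beta_{h_-}\beta_0\beta_{h_+}}
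\ll\prod_{p\in\cA}\sum_{|h|\leq q_0}|\omega_p+h|_p^{-1/2}.
$$
Here we used Lemma~\ref{lem:local}(c), and the fact that for each $p$ at most
one of the numbers $|\omega_p+h|_p$ is smaller than $1/(2q_0)$. The right side
is integrable in $\omega_\cB$. By dominated convergence,
\begin{equation}\label{eq:P}
P(s):=\frac1\rho\int_{\beta_0>0}\int_\R f(u,u+s)\,du\,d\omega_\cB
\end{equation}
is continuous, and it is the required density.

It remains to show that $f>0$ on the open rectangle. We have
$$
-\frac{(z-u)(z-v)}{\varpi(z)}=\sum_{h\in\{h_-,0,h_+\}}\frac{x_h}{h-z},\qquad
x_h=\frac{(h-u)(h-v)}{\varpi'(h)}>0 .
$$
Put $z=u$ and $z=v$. We see that the coefficients of $(F(u),F(v))$ at
$h_-,0,h_+$, which span $\R^2$, satisfy a linear relation with positive
coefficients. By Proposition~\ref{prop:pos}, this pair has positive density at
$(\kappa,\kappa)$. Finally, $F'(u)F'(v)\geq(\beta_0U_0/uv)^2$, and
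$(U_0,F(u),F(v))$ has a continuous density. Hence $f(u,v)>0$.
\end{proof}

\subsection{Small gaps}\label{sec:mellin}
Let $|u|,|v|\leq1/2$, and write $B,C$ for $B_I,C_I$ with $I=\{0\}$. For any
$\omega_\cB$, whether or not $\beta_0>0$, define
\begin{align*}
g(a,b;u,v)&:=\E\big[\partial_uC\,\partial_vC\,
\delta(U_0-a)\,\delta(B-b)\,\delta(C-\kappa)\big],\\
\psi(y;u,v)&:=y\int_0^\infty g(yb,b;u,v)\,db\qquad(y>0).
\end{align*}
By Proposition~\ref{prop:smooth}, $g$ is a Schwartz function of $(a,b)$. It is
supported in $a,b\geq0$, so it vanishes to infinite order on the axes.
Consequently $\psi$, and each of its derivatives in $\log y$, $u$ and $v$, is
$O_N(\min(y,1/y)^N)$ for every $N$, uniformly in $\omega_\cB$.

Now use \eqref{eq:KR} with $\varpi(z)=z$. Then $\Phi[u,v]=C-\kappa$ and
$\Phi(u)=-X_0-uvB+u(C-\kappa)$, so that
$f(u,v)=(v-u)|uv|^{-1}\psi(|uv|/\beta_0;u,v)$. For $s\leq1/2$, substitute
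$u=-\theta s$ in \eqref{eq:P} to get
$$
P(s)=\frac1\rho\int_{\beta_0>0}\int_0^1
\psi\Big(\frac{\theta(1-\theta)s^2}{\beta_0};-\theta s,(1-\theta)s\Big)
\frac{d\theta}{\theta(1-\theta)}\,d\omega_\cB .
$$
Expand $\psi$ about $(u,v)=(0,0)$, and write $\psi(y):=\psi(y;0,0)\geq0$. As
$\psi$ is symmetric in $u,v$, the linear term is a multiple of
$u+v=(1-2\theta)s$ and integrates to zero. The remainder is
$O(s^2y^{2-\eta/2})$, and $\beta_0^{-2+\eta/2}$ is integrable over $\beta_0>0$
by Lemma~\ref{lem:local}(c). Thus
\begin{equation}\label{eq:P0}
P(s)=\frac1\rho\int_{\beta_0>0}\int_0^1
\psi\Big(\frac{\theta(1-\theta)s^2}{\beta_0}\Big)
\frac{d\theta}{\theta(1-\theta)}\,d\omega_\cB+O(s^{6-\eta}).
\end{equation}

From now on $u=v=0$, so that $C=C_0$ and $\partial_uC=\partial_vC=B$. The
Mellin transform
$$
\widetilde\psi(w):=\int_0^\infty\psi(y)y^{-w-1}dy
=\iint g(a,b;0,0)\,a^{-w}b^{w-1}\,da\,db
$$
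is entire, and decays faster than any power of $|w|$ in vertical strips. The
variable $C_0$ has coefficients of both signs, so by
Proposition~\ref{prop:pos} its density at $\kappa$ is positive. Hence
\begin{equation}\label{eq:psipos}
\widetilde\psi(2)>0\quad\text{for every }\omega_\cB .
\end{equation}
By Mellin inversion, \eqref{eq:P0} becomes
\begin{equation}\label{eq:mellin}
P(s)=\frac1{2\pi i\rho}\int_{\operatorname{Re}w=1}
\frac{\Gamma(w)^2}{\Gamma(2w)}Z(w)s^{2w}\,dw+O(s^{6-\eta}),
\end{equation}
where $Z(w):=\int_{\beta_0>0}\beta_0^{-w}\widetilde\psi(w)\,d\omega_\cB$.

\begin{lem}\label{lem:cont}
The function $Z^*(w):=Z(w)\prod_{p\in\cA}(1-p^{w-2})$ extends holomorphically
to $0<\operatorname{Re}w<2+1/k$, and decays faster than any power of $|w|$ in
closed substrips. Moreover $Z^*(2)>0$.
\end{lem}
\begin{proof}
We first show that $\widetilde\psi$ is H\"older continuous in $\omega_\cB$.
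Change one coordinate $\omega_p$ to $\omega_p'$, and let
$\tau:=|\omega_p-\omega'_p|_p^{1/2}$. By \eqref{eq:holder}, each $\beta_h$
changes by $O(\tau)$. Splitting at $H=\tau^{-4}$ and using \eqref{eq:tail}, we
see that $B$ and $C$ change by $O(\tau\log(2/\tau))$ in $L^2$. So
$\E[B^2e^{it\cdot(U_0,B,C)}]$ changes by $O((1+|t|)\tau\log(2/\tau))$. It is
also $O_N((1+|t|)^{-N})$. Taking a weighted geometric mean of the two bounds
and inverting, we find that each derivative of $g$ changes by
$O(\tau^{1-\eta/2})$ in sup norm. A second geometric mean, with the decay of
$g$ at infinity and on the axes, shows that $\psi$ is continuous in
$\omega_\cB$ and that, in vertical strips,
\begin{equation}\label{eq:psiholder}
\widetilde\psi(w)\text{ changes by }O_N\big(\tau^{1-\eta}(1+|w|)^{-N}\big).
\end{equation}

Let $R_p$ be the operation of setting $\omega_p=0$. We have
$$
\widetilde\psi=\sum_{I\subset\cA}\widetilde\psi_I,\qquad
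\widetilde\psi_I:=\prod_{p\in I}(1-R_p)\prod_{p\in\cA\setminus I}R_p\,
\widetilde\psi .
$$
The function $\widetilde\psi_I$ does not depend on the $\omega_p$ with
$p\in\cA\setminus I$. Applying \eqref{eq:psiholder} at the prime of $I$ with
the smallest $|\omega_p|_p$ gives
$$
\widetilde\psi_I(w)\ll_N(1+|w|)^{-N}\prod_{p\in I}|\omega_p|_p^{(1-\eta)/(2k)}.
$$
By Lemma~\ref{lem:local}(c), the contribution of $\widetilde\psi_I$ to $Z$ is
therefore the product of
$$
\prod_{p\in\cA\setminus I}\zeta_p(w),\qquad
\zeta_p(w):=\int_{\sigma_p>0}\sigma_p(t)^{-w}dt,
$$
and a rapidly decaying holomorphic function on
$\operatorname{Re}w<2+(1-\eta)/k$. The scaling law in
Lemma~\ref{lem:local}(c) gives, with all integrals restricted to $\sigma_p>0$,
$$
\zeta_p^*(w):=(1-p^{w-2})\zeta_p(w)=
(1-p^{w-2})\int_{v_p(t)<n_0}\sigma_p^{-w}
+\int_{n_0\leq v_p(t)\leq n_0+1}\sigma_p^{-w}.
$$
This is entire, bounded in vertical strips, and positive at $w=2$. The
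continuation follows. At a point where $p^{w-2}=1$ for all $p\in\cA$, only
$I=\emptyset$ contributes, and
\begin{equation}\label{eq:Zstar}
Z^*(w)=\prod_{p\in\cA}\zeta_p^*(w)
\int\widetilde\psi_\emptyset(w)\prod_{p\in\cB\setminus\cA}
\one_{\sigma_p>0}\,\sigma_p(\omega_p)^{-w}\,d\omega_p .
\end{equation}
By \eqref{eq:psipos}, this is positive at $w=2$.
\end{proof}

Move the contour in \eqref{eq:mellin} to $\operatorname{Re}w=2+1/k-\eta/2$,
using horizontal segments that stay at distance $\gg1$ from the poles. The new
integral is $O(s^{4+2/k-\eta})$. The pole at $w=2$ has order $k$ and
contributes $s^4\Pi(\log(1/s))$, where $\Pi$ has degree $k-1$ and leading
coefficient
$$
\frac{2^{k-1}Z^*(2)}{6\rho\,(k-1)!\prod_{p\in\cA}\log p}>0 .
$$
The other possible poles are $w=2+2\pi ij/\log p$ with $p\in\cA$ and $j\neq0$.
They are at most simple, since $\log p'/\log p$ is irrational for $p'\neq p$.
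By Baker's theorem \cite[Theorem~3.1]{Baker}, there is $c=c(p,p')$ such that
$|j\log p'-j'\log p|\gg|j|^{-c}$ for all integers $j\neq0$ and $j'$. So the
factors $(1-p'^{\,w-2})^{-1}$ grow at most polynomially along these poles.
Their total contribution is thus $s^4\sum_{p\in\cA}\Psi_p(\log_ps^{-2})$,
where $\Psi_p$ is a Fourier series with rapidly decreasing coefficients and
no constant term. This is the stated expansion.

Finally let $\cA=\{p\}$. Choose a point $\omega_\cB$ with $\omega_p=0$ at
which the other local densities are positive. By \eqref{eq:psipos} and
continuity, $\psi(y)\gg1$ on some interval $[y_1,y_2]$, throughout a
neighbourhood of this point. By Lemma~\ref{lem:local}(c), the part of this
neighbourhood where $0<\beta_0\leq s^2/(8y_2)$ has measure $\gg s^4$. On that
part, the inner integral in \eqref{eq:P0} is $\gg\log(y_2/y_1)$. Hence
$P(s)\gg s^4$ for all small $s$, and the periodic function $\Pi+\Psi_p$ is
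positive. \qed

\subsection{Proof of Proposition~\ref{prop:osc}}
Let $n\to\infty$, and for each $n$ choose a prime $p\equiv-1\bmod n!$. Over
$\Z_{p'}$, for every prime $p'\leq n$, the form $v_1^2+v_2^2+pv_3^2$ is
equivalent to $Q_\infty:=v_1^2+v_2^2-v_3^2$. It has $\cB=\{2,p\}$ and
$\cA=\{p\}$. We have $\sigma_p=1+1/p$ on the units, $\sigma_p=2/p$ on half of
the set $v_p(t)=1$ and $\sigma_p=0$ on the other half. Also
$\sigma_p(p^2t)=\sigma_p(t)/p$ for all $t\in\Z_p$. Hence
$$
\zeta_p^*(w)=(1-1/p)\big((1+1/p)^{-w}+(2p)^{-1}(p/2)^w\big),
$$
which has no zeros on $\operatorname{Re}w=2$ if $p>8$. Put
$w_p:=2+2\pi i/\log p$. By \eqref{eq:Zstar}, $\Psi_p$ has a nonzero Fourier
coefficient as soon as
\begin{equation}\label{eq:coef}
\int_{\sigma_2>0}\sigma_2(\omega_2)^{-w_p}\,
\widetilde\psi_\emptyset(w_p)\,d\omega_2\neq0 .
\end{equation}

Set $\omega_p=0$. We claim that \eqref{eq:tail} holds uniformly in $p$, with
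$\delta_2=1/8$. Since $\|A_{p^j}\|_\infty\leq p^{(1-j)/2}$,
Lemma~\ref{lem:tail} bounds the tail beyond $H\geq p^2$ by
$O((p/H)^{1/4})=O(H^{-1/8})$. In the range $H<|h|\leq p^2$, replacing the
factor $\sigma_p(h)$ by $1+1/p$ costs $O(p^{-1}\log p)$ in $L^2$, and the
proof of Lemma~\ref{lem:tail} then applies with the prime $p$ omitted. This
proves the claim. The size and the nondegeneracy constant of $(U_0,B,C)$ are
bounded, and Lemmas~\ref{lem:ld} and~\ref{lem:osc} are uniform in $p$. So
Proposition~\ref{prop:smooth} holds for this triple uniformly in $p$.

Sections~\ref{sec:local}, \ref{sec:random} and~\ref{sec:forms}, as well as
\eqref{eq:psipos}, do not use that $Q$ is definite, so they apply to
$Q_\infty$. As $n\to\infty$, the variables $U_0$ and $X_h$ with $h\neq0$
converge in $L^2$ to their counterparts for $Q_\infty$. By the claim, so do
$B$ and $C$. The argument for \eqref{eq:psiholder} now shows that
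$\widetilde\psi_\emptyset(w_p)$ converges boundedly to the value
$\widetilde\psi(2)$ belonging to $Q_\infty$. By \eqref{eq:psipos}, the
integral in \eqref{eq:coef} has a positive limit. \qed

\section{Proof of Theorem~\ref{thm:count}}\label{sec:count}

Let $m$ be a uniformly random integer in $(x,2x]$, and put $\ell:=\log x$. We
shall couple $m$ with $\omega$ so that $s_m$ is close to $z_+-z_-$. In this
section $\omega_\cB$ is again random. An event is called \emph{rare} if its
probability is $O(\ell^{-5})$. For $p\in\cB$ let $n_p$ be least with
$p^{n_p}\geq\ell^5$, and set
$$
q_1:=\prod_{p\in\cB}p^{n_p},\quad Y:=(\ell q_1)^{10},\quad H:=Y^4,\quad
R:=2q_0,\quad J:=\lceil2\log\ell\rceil .
$$
Note that $\log Y\ll\log\ell$. With $a_h:=r(m+h)/(c_Q\sqrt m)$, we have for
$|z|\leq q_0$ the expansions
\begin{equation}\label{eq:expand}
\begin{aligned}
\frac{G(m+z)}{c_Q\sqrt m}&=\sum_{|h|\leq R}\frac{a_h}{h-z}
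+\sum_{j\geq0}b_j(z/R)^j,\\
F(z)&=\sum_{|h|\leq R}\frac{X_h}{h-z}+\sum_{j\geq0}b_j^*(z/R)^j .
\end{aligned}
\end{equation}
Here $b_j^*=\sum_{|h|>R}X_hR^jh^{-j-1}$ for $j\geq0$, and
$b_j=\sum_{|h|>R}a_hR^jh^{-j-1}$ for $j\geq1$. In particular
$|b_j|\leq b_1$ and $|b_j^*|\leq b_1^*$ for $j\geq1$. Define the periodic
functions
$$
T_j(t):=\sum_{R<|h|\leq H}\fS_Y(t+h)R^jh^{-j-1},
$$
which are $O(\log^3\ell)$ by \eqref{eq:sup}. The following lemma is proved in
the appendix.

\begin{lem}\label{lem:cutoff}
Uniformly for $|h|\leq R$ and $j\geq0$, each of
\begin{gather*}
a_h-\beta(m+h)U^Y(m+h),\qquad b_j-T_j(m),\\
U_h-U^Y(\omega+h),\qquad b_j^*-T_j(\omega)
\end{gather*}
has $L^2$ norm $O(Y^{-1/5})$.
\end{lem}

Let $\mathbf V(t)\in\R^d$ be the vector with entries $U^Y(t+h)$ for
$|h|\leq R$ and $T_j(t)$ for $0\leq j\leq J$. Thus $d\ll\log\ell$, and
$|\mathbf V|_\infty\leq\Lambda$ for some $\Lambda\ll\log^3\ell$.

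\begin{lem}\label{lem:couple}
The variables $m$ and $\omega$ can be defined on one probability space so
that, outside a rare event, $m\equiv\omega\bmod q_1$ and
$|\mathbf V(m)-\mathbf V(\omega)|_\infty\leq2\ell^{-1+2\eta}$.
\end{lem}
\begin{proof}
Put $\Delta_0:=\ell^{-1+\eta}$ and $n:=\lceil\ell^{1-\eta/2}\rceil$. If
$|t|_\infty\leq1/\Delta_0$, then $|t\cdot\mathbf V|\leq n/10$ for large $x$.
So $e^{it\cdot\mathbf V}$ differs by at most $e^{-n}$ from its Taylor
polynomial of degree less than $n$. Multiply this polynomial by the indicator
function of a class $b\bmod q_1$. The result is a combination of additive
characters with denominators at most $q_1Y^{2n}=x^{o(1)}$, and the absolute
values of its coefficients sum to $Y^{O(n)}=x^{o(1)}$. Its means with respect
to $m$ and to $\omega$ therefore differ by at most $x^{-1+o(1)}$. Hence
\begin{equation}\label{eq:char}
\E\big[\one_{m\equiv b}\,e^{it\cdot\mathbf V(m)}\big]-
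\E\big[\one_{\omega\equiv b}\,e^{it\cdot\mathbf V(\omega)}\big]\ll e^{-n}
\qquad(|t|_\infty\leq1/\Delta_0).
\end{equation}

Fix a Schwartz probability density on $\R$ whose characteristic function is
supported in $[-1,1]$. Let $\xi,\xi'\in\R^d$ have independent entries with
this density, independent of $m$ and of $\omega$ respectively. Consider
$$
(m\bmod q_1,\ \mathbf V(m)+\Delta_0\xi)\quad\text{and}\quad
(\omega\bmod q_1,\ \mathbf V(\omega)+\Delta_0\xi').
$$
By \eqref{eq:char} and Fourier inversion, their densities differ by
$O(\Delta_0^{-d}e^{-n})$ at every point. The events $|\xi|_\infty>\ell^\eta$
and $|\xi'|_\infty>\ell^\eta$ are rare, and outside them the second components
lie in $[-\Lambda-1,\Lambda+1]^d$. The total variation distance between the
two laws is thus
$$
\ll q_1\big((2\Lambda+2)/\Delta_0\big)^de^{-n}+\ell^{-5}\ll\ell^{-5}.
$$
A maximal coupling makes the two pairs equal outside a rare event, and the
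lemma follows.
\end{proof}

We work with this coupling and put $\Delta:=\ell^{-1+2\eta}$. Outside a rare
event, the conclusion of Lemma~\ref{lem:couple} holds, and so do the following
three statements for all $|h|\leq R$ and $j\leq J$.
\begin{enumerate}
\item[(i)] The four differences in Lemma~\ref{lem:cutoff} are at most
$Y^{-1/10}=1/(\ell q_1)$ in absolute value, by Chebyshev's inequality.
\item[(ii)] We have $v_p(\omega_p+h)\leq n_p-n_0$ for all $p\in\cB$. By
Lemma~\ref{lem:local}, it follows that $\beta(m+h)=\beta_h$, and that this
number is either $0$ or $\gg q_1^{-1/2}$.
\item[(iii)] We have $U_h\geq\ell^{-\eta}$, by Lemma~\ref{lem:ld}.
\end{enumerate}
If $\beta_h=0$, then $a_h=0$ by Lemma~\ref{lem:local}(b). So in all cases
$$
a_h=\beta_h(U_h+O(\Delta)),\qquad b_j=b_j^*+O(\Delta).
$$
By (iii), $r(m+h)>0$ if and only if $\beta_h>0$, for $|h|\leq R$. In
particular $r(m)>0$ if and only if $\beta_0>0$, and in that case the adjacent
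Laplace eigenvalues are $m+h_\pm$.

Assume that $\beta_0>0$, and let $z:=\lambda_m-m\in(h_-,0)$. The terms with
$j>J$ in \eqref{eq:expand} are $O(2^{-J}(b_1+b_1^*))=O(\Delta)$, and
$\varphi(m+z)/(c_Q\sqrt m)=\kappa+O(\Delta)$. The spectral equation therefore
gives
$$
F(z)-\kappa\ll\Delta(1+\Sigma)\ll\Delta\Sigma,\qquad
\Sigma:=\sum_{|h|\leq R}\frac{\beta_h}{|h-z|},
$$
because $\Sigma\gg1$ by \eqref{eq:q0}. On the other hand, no pole separates
$z$ from $z_-$, so
$$
|F(z)-\kappa|=|z-z_-|\sum_h\frac{X_h}{|h-z||h-z_-|}
\gg|z-z_-|\,\ell^{-\eta}\Sigma .
$$
Hence $z-z_-\ll\ell^{-1+3\eta}$. The same argument applies to
$\lambda_{m_+}-m$ and $z_+$. Thus, for large $x$ and outside a rare event,
$$
|s_m-(z_+-z_-)|<\Delta_1:=\ell^{-1+4\eta}.
$$

It follows that $\PP(r(m)>0)=\rho+O(\ell^{-5})$, and that
$$
\rho\int_0^{\epsilon-\Delta_1}P-O(\ell^{-5})\leq
\PP(r(m)>0,\ s_m<\epsilon)\leq
\rho\int_0^{\epsilon+\Delta_1}P+O(\ell^{-5}),
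$$
with $P=0$ on the negative axis. By Section~\ref{sec:small}, we have
$P(s)\ll s^4\log^{k-1}(2+1/s)$ for all $s>0$. So both integrals equal
$$
\int_0^\epsilon P(s)\,ds+
O\big(\Delta_1(\epsilon+\Delta_1)^4(\log\ell)^{k-1}\big).
$$
Sum over dyadic intervals down to $x\ell^{-5}$, estimate the remaining $m$
trivially, and rename $\eta$. Together with Proposition~\ref{prop:density},
this proves Theorem~\ref{thm:count}. \qed

\appendix
\section{Truncating the spectral equation}

\begin{proof}[Proof of Lemma~\ref{lem:cutoff}]
The two bounds for $\omega$ follow from \eqref{eq:sup} and \eqref{eq:tail};
for instance
$$
\|b_j^*-T_j(\omega)\|_2\ll Y^{-1/2}\log H+H^{-1/4}.
$$
The bound for $a_h$ follows from Lemma~\ref{lem:circle} and \eqref{eq:sup}.
It remains to treat
$$
b_j=\frac1{c_Q\sqrt m}\sum_{n\geq0}r(n)K_j(n),\qquad
K_j(n):=\frac{\one_{|n-m|>R}\,R^j}{(n-m)^{j+1}}-\one_{j=0}\,\frac n{n^2+1}.
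$$
We insert $r(n)=c_Q\sqrt n\,\fS_Y(n)+E(n)$ and consider the two terms
separately.

\emph{The term $E(n)$.} The first part of $K_j$ is a convolution kernel whose
operator norm on $\ell^2(\Z)$ is bounded uniformly in $j$. For $j=0$ this is
Hilbert's inequality, and for $j\geq1$ the kernel is at most $R/(n-m)^2$. By
Lemma~\ref{lem:circle}, this part contributes over $n\leq4x$ a mean square
$$
\ll x^{-2}\sum_{n\leq4x}E(n)^2\ll1/Y .
$$
For $n>4x$ we have $K_j(n)\ll x/n^2$. So what is left is
$$
\ll x^{-1/2}\sum_{1\leq n\leq4x}\frac{|E(n)|}n
+x^{1/2}\sum_{n>4x}\frac{|E(n)|}{n^2}\ll Y^{-1/2},
$$
by Cauchy--Schwarz and Lemma~\ref{lem:circle} on dyadic blocks.

\emph{The term $\fS_Y(n)$.} We must estimate
$\sum_{n\geq1}\sqrt{n/m}\,\fS_Y(n)K_j(n)$. The range $|n-m|\leq H$ gives
$T_j(m)+O(HY/x)$. If $j\geq1$, the other terms are $O(Y/H)$ in total. If $j=0$
and $|n-m|>H$, then
$$
\sqrt{n/m}\,K_0(n)=\phi(n)+O(x^{-1/2}n^{-5/2}),\qquad
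\phi(t):=\frac{\sqrt{m/t}}{t-m}.
$$
On the set where $t\geq1$ and $|t-m|\geq H$, the function $\phi$ is $O(1/H)$
and has a bounded number of monotone pieces. Each $A_q$ with $q>1$ has period
$q$ and mean zero, so the partial sums of $\fS_Y-1$ are $O(Y^3)$. By partial
summation, $\fS_Y-1$ contributes $O(Y^3/H)=O(1/Y)$.

For the constant term we use the cancellation observed in \cite{K},
$$
\mathrm{P.V.}\int_0^\infty\phi(t)\,dt=
\mathrm{P.V.}\int_0^\infty\frac{2\,du}{u^2-1}=0 .
$$
Comparing the sum with the integral, we conclude that
$$
\sum_{\substack{n\geq1\\|n-m|>H}}\phi(n)
=-\,\mathrm{P.V.}\int_{m-H}^{m+H}\phi(t)\,dt+O(1/H)\ll\frac Hx+\frac1H .
$$
All the errors are $O(Y^{-1/2})$, which proves the lemma.
\end{proof}

\end{document}
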